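\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Character Tables and the Orders of Sylow Normalizers}
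\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of an arbitrary finite group $G$. We prove that the character table of $G$ determines which primes divide the order of $\N_G(P)$ and which primes divide its index. If $P$ is abelian, we prove that the table determines $|\N_G(P)|$ itself.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. Guralnick, Navarro and Tiep \cite{GNT} described the composition factors of $G$ when $|\N_G(P)|$ is odd, and left open whether this condition can be recognized in the character table. Their problem is the first case of a question of Navarro \cite{N2}: does the character table of $G$ determine $|\N_G(P)|$? We show that it always determines the prime divisors of this number, and also those of the number of Sylow $p$-subgroups. Here the character table is just the matrix of character values, without element orders or power maps.

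\begin{thmA}
Let $G$ be a finite group, $p$ a prime and $P\in\Syl_p(G)$. Then the character table of $G$ determines
\begin{enumerate}[\rm(i)]
\item the set of primes dividing $|\N_G(P)|$, and
\item the set of primes dividing $|G:\N_G(P)|$.
\end{enumerate}
\end{thmA}

Isaacs and Navarro \cite{IN} showed that the table decides whether a prime $r$ divides $|\N_G(P)|$ provided that $G$ is $r$-solvable. For arbitrary groups it was known that the table decides whether $\N_G(P)=P$ (see \cite{NTT} and \cite{SF}), which is a special case of (i). A necessary condition for $r$ to divide $|\N_G(P)|$ was found in \cite{GP}. For $r=2$, the facts about simple groups needed in (i) are already in \cite{GNT}, and our work concerns the odd primes $r$.

Navarro's question itself was known to have a positive answer if $P$ is cyclic \cite{N2}, and for some classes such as the nilpotent-by-nilpotent groups, by work of Kimmerle and K\"oster (see \cite{Koe}). Navarro and Rizo \cite{NR} answered it for $p$-solvable groups in which $P$ is abelian or has exponent $p$, and for all $p$-solvable groups if the $p$-power map is also given. Our second result answers it for all finite groups with abelian Sylow $p$-subgroups.

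\begin{thmB}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. Then the character table of $G$ determines $|\N_G(P)|$.
\end{thmB}

The difficulty is to count the fixed points of $P$ on $\OO_{p'}(G)$. The formula of \cite{NR} does this if one knows the power map on $P$ and how $P$ is distributed among the classes of $G$. For $p$-solvable groups the distribution can be read off from the table \cite{N1}. When $P$ is abelian we recover both, with no solvability hypothesis.

\begin{thmC}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. For every class $x^G$ of $p$-elements, the character table of $G$ determines the number $|x^G\cap P|$ and the class of $x^p$. In particular, it determines the permutation character $(1_P)^G$.
\end{thmC}

All three theorems depend on the classification of finite simple groups. We do not settle Navarro's question for non-abelian $P$. What our methods give in that case is recorded in Section 5.

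\section{Proofs of Theorems A, B and C}

Let $S$ be a non-abelian simple group. For a $p$-subgroup $D$ of $\Out(S)$, let $\tilde D$ be a Sylow $p$-subgroup of the preimage of $D$ in $\Aut(S)$, and put
$$\nu(D)=|\N_S(\tilde D)|,\qquad c(D)=|\C_S(\tilde D)|.$$
These numbers depend only on the conjugacy class of $D$. For a prime $r$ and $Y\in\Syl_r(S)$, let $\Out_r(S)$ be the image of $\C_{\Aut(S)}(Y)$ in $\Out(S)$. It is a normal subgroup independent of $Y$. We need three results on simple groups, whose proofs occupy Sections 3 and 4.

\begin{thm}\label{s:order}
Let $S$ be a non-abelian simple group and let $p\neq r$ be primes. Then at least one of the following holds, where $D$ ranges over all $p$-subgroups of $\Out(S)$.
\begin{enumerate}[\rm(a)]
\item For every $D$, $r$ divides $\nu(D)$.
\item For every $D$, $r$ divides $\nu(D)$ if and only if $r$ divides $c(D)$.
\item There are a set of primes $\pi$ with $p\notin\pi$ and a $\pi'$-number $k$ with the following properties. The map $g\mapsto g^k$ induces a permutation $\kappa$ of $p$-power order on the classes of $\pi$-elements of $S$. For every $D$, $r$ divides $\nu(D)$ if and only if $\kappa$ moves some $D$-invariant class of $\pi$-elements.
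\end{enumerate}
\end{thm}

\begin{thm}\label{s:index}
Let $S$ be a non-abelian simple group and let $p\ne r$ be primes. If $r$ divides $|S|$ but not $|\Syl_p(S)|$, then $\Out_r(S)$ has cyclic Sylow $p$-subgroups.
\end{thm}

\begin{thm}\label{s:abelian}
Let $S$ be a non-abelian simple group with an abelian Sylow $p$-subgroup $R$. If $x,y\in R$ and $|\C_S(x)|=|\C_S(y)|$, then $|x^S\cap R|=|y^S\cap R|$.
\end{thm}

We say that something is \emph{determined} if it is preserved by every identification of the character tables of two groups $G$ and $G^*$. The following are determined, and we use this freely.
\begin{itemize}
\item Class sizes, class multiplication constants, normal subgroups and the tables of factor groups.
\item The prime divisors of the order of an element $g$, and the class of its $\pi$-part $g_\pi$ for every set of primes $\pi$ (Higman; see \cite[7.16--7.18]{N3}). By Galois conjugation, the class of $g^k$ is then determined for $k$ prime to the order of $g$.
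\item The isomorphism types of the chief factors (\cite[Theorem 5]{KS}; see also \cite[Theorem 4.1]{NS}).
\item Whether the Sylow $p$-subgroups are abelian, and if so their isomorphism type \cite{KS}.
\end{itemize}

The columns of the table correspond to $G$-classes. The next lemma gives access to the sizes of $N$-classes for a normal subgroup $N$.

\begin{lem}\label{cent}
Let $N\trianglelefteq G$, let $\ell$ be a prime and let $g\in G$ be $\ell$-regular. Then $|\C_N(g)|_\ell$ is determined.
\end{lem}

\begin{proof}
Define a class function $\alpha$ by $\alpha(h)=1$ if $h_{\ell'}\in g^G$ and $h_\ell\in N$, and $\alpha(h)=0$ otherwise. It is determined. Let $\mathcal O$ be the localization of the ring of algebraic integers at a maximal ideal containing $\ell$, and let $C=\C_G(g)$. It suffices to show that $\ell^a\alpha\in\mathcal O[\Irr(G)]$ if and only if $|C:C\cap N|_\ell$ divides $\ell^a$.

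Suppose that $\ell^a\alpha\in\mathcal O[\Irr(G)]$, and let $Y\in\Syl_\ell(C)$. The function $y\mapsto\ell^a\alpha(gy)$ lies in $\mathcal O[\Irr(Y)]$. So its average $\ell^a/|Y:Y\cap N|$ lies in $\mathcal O$, as required.

Conversely, suppose that $|C:C\cap N|_\ell$ divides $\ell^a$. Let $H=A\times B$ be a nilpotent subgroup of $G$, where $B\in\Syl_\ell(H)$. Then $\alpha_H=\beta\times\delta$, where $\beta$ and $\delta$ are the characteristic functions of $A\cap g^G$ and $B\cap N$. We have $\beta\in\mathcal O[\Irr(A)]$ since $|A|$ is a unit in $\mathcal O$. If $\beta\neq0$, then $B$ is conjugate to a subgroup of $C$, so $\ell^a\delta$ is an integer multiple of the regular character of $B/(B\cap N)$. Now apply Brauer's characterization of characters \cite[Theorem 8.4]{Is}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix a prime $r\neq p$ and a minimal normal subgroup $N$ of $G$. We have
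\begin{equation}\label{factor}
|\N_G(P)|=|\N_{G/N}(PN/N)|\cdot|\N_N(P)|.
\end{equation}
By induction it is enough to decide whether $r$ divides $|\N_N(P)|$, and whether it divides $|N:\N_N(P)|$. We may assume that $r$ divides $|N|$. Put $Q=P\cap N$. If $N$ is non-abelian, write $N\cong S^t$ with $S$ simple. Then $S$ and $t$ are determined.

\smallskip
(i) The prime $r$ divides $|\C_N(P)|$ if and only if $N$ contains a non-trivial $r$-element whose $G$-class has $p'$-size. This is determined. If $N$ is abelian, then $\N_N(P)=\C_N(P)$ and we are done.

Let $N$ be non-abelian. Let $S_1,\dots,S_m$ represent the $P$-orbits on its simple factors, and let $D_j$ be the image of $\N_P(S_j)$ in $\Out(S_j)$. The image of $\N_P(S_j)$ in $\Aut(S_j)$ can be taken as $\tilde D_j$. Now $\N_N(P)/Q$ is the group of fixed points of $P$ on the direct product $\N_N(Q)/Q$, whose factors are permuted by $P$. Hence
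$$|\N_N(P)|_r=\prod_j\nu(D_j)_r,\qquad |\C_N(P)|=\prod_j c(D_j).$$
So we are done in cases (a) and (b) of Theorem \ref{s:order}.

In case (c), the map $g\mapsto g^k$ also induces a permutation $\kappa$ of $p$-power order on the classes of $\pi$-elements of $N$. The $P$-invariant classes of $N$ correspond to the $m$-tuples whose $j$th entry is a $D_j$-invariant class of $S_j$. Thus $r$ divides $|\N_N(P)|$ if and only if $\kappa$ moves some $P$-invariant class $\cK$ of $\pi$-elements of $N$.

Suppose that $\cK$ is $P$-invariant and that $\kappa(\cK)$ is $G$-conjugate to $\cK$. By the Frattini argument, $\kappa(\cK)=\cK^y$ for some $y\in\N_G(P)$. As $y_p\in P$, we may take $y$ to be $p$-regular. Then $\kappa^i(\cK)=\cK^{y^i}$ for all $i$, and since $\kappa$ and $y$ have coprime orders, $\kappa(\cK)=\cK$. Also, a class $g^N$ is invariant under some Sylow $p$-subgroup of $G$ if and only if $|g^G|_p=|g^N|_p$. Therefore $r$ divides $|\N_N(P)|$ if and only if $N$ contains a $\pi$-element $g$ with
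$$|g^G|_p=|g^N|_p\quad\text{and}\quad g^k\notin g^G.$$
This condition is determined, by Lemma \ref{cent}.

\smallskip
(ii) Consider the following condition, which is determined by Lemma \ref{cent}.
\begin{itemize}
\item[$(\dagger)$] Every $p$-element of $G/N$ is the image of a $p$-element $x\in G$ such that $r\nmid|N:\C_N(x)|$.
\end{itemize}
If some $Y\in\Syl_r(N)$ normalizes $P$, then $[P,Y]\le Q$, so $P=Q\C_P(Y)$ and $(\dagger)$ holds. If $N$ is abelian, the converse is clear. If $N$ is non-abelian, the existence of $Y$ also forces $r\nmid|\Syl_p(S)|$. So we may assume that $N$ is non-abelian, that $r\nmid|\Syl_p(S)|$, and that $(\dagger)$ holds.

An element centralizing a Sylow $r$-subgroup of $N$ normalizes every simple factor $S_i$ of $N$. Hence $P$ normalizes each $S_i$, and its image $D_i$ in $\Out(S_i)$ lies in $\Out_r(S_i)$. By Theorem \ref{s:index}, $D_i$ is cyclic and its conjugacy class is specified by its order. This order does not depend on $i$, because $D_i$ is a Sylow $p$-subgroup of the image of $\N_G(S_i)$. It follows that the Sylow $p$-subgroups of $G/N\C_G(N)$ are abelian of exponent $|D_1|$. Since $\C_G(N)$ is the largest normal subgroup meeting $N$ trivially, $|D_1|$ is determined. Hence so is $|\N_N(P)|=\nu(D_1)^t$.
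\end{proof}

For Theorem C we must split an element of a minimal normal subgroup into its components, although the simple factors need not be normal in $G$.

\begin{lem}\label{hamming}
Let $N=S_1\times\dots\times S_t$ be a minimal normal subgroup of $G$, with the $S_i$ non-abelian simple. Then the set $\Sigma=\bigcup_i S_i\smallsetminus\{1\}$ is determined. For $g\in N$ and a $G$-class $\cK\subseteq\Sigma$, the number of components of $g$ that lie in $\cK$ is determined.
\end{lem}

\begin{proof}
Let $G^*$ have the same table as $G$, and let $N^*$ and $\Sigma^*$ correspond to $N$ and $\Sigma$. Put $s=|S_1|$. The Cayley graph of $N$ with respect to $\Sigma$ is the Hamming graph $H(t,s)$. The elements at a given distance from $1$ form a union of $G$-classes, and the intersection numbers are sums of class multiplication constants. So the Cayley graph of $N^*$ with respect to $\Sigma^*$ is distance-regular with the same intersection numbers. By Egawa's theorem \cite{E}, such a graph is isomorphic to $H(t,s)$ when $s\ne4$. Thus $\Sigma^*$ is a disjoint union of $t$ cliques of size $s-1$, with no edges between them.

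Let $a,b\in\Sigma^*$ lie in different cliques. Then $w=a^{-1}b$ is at distance $2$ from $1$, so there are exactly two pairs $(u,v)\in\Sigma^*\times\Sigma^*$ with $uv=w$. The map $(u,v)\mapsto(v,u^v)$ permutes these two pairs, and its square is conjugation by $w$. Hence $w$ commutes with $a$, and so does $b$. The cliques therefore generate $t$ non-trivial, pairwise commuting subgroups, which together generate $N^*\cong N$. These subgroups must be the simple factors of $N^*$, and comparing sizes proves the first assertion.

The number in the second assertion is the number of $a\in\cK$ such that $a^{-1}g$ is closer to $1$ than $g$ is. This is a sum of class multiplication constants.
\end{proof}

\begin{proof}[Proof of Theorem C]
The classes of $p$-elements of $G$ and of $G/\OO_{p'}(G)$ correspond bijectively and meet $P$ in the same sets. So we may assume that $\OO_{p'}(G)=1$. By the structure theorem for groups with abelian Sylow $p$-subgroups (see \cite[\S2]{KS}),
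\begin{equation}\label{structure}
\OO^{p'}(G)=\OO_p(G)\times N_1\times\dots\times N_m,
\end{equation}
where the $N_i$ are non-abelian minimal normal subgroups of $G$. Let $x\in P$. The ratio $|x^G\cap P|/|x^G|$ is the proportion of Sylow $p$-subgroups that contain $x$. Hence
$$\frac{|x^G\cap P|}{|x^G|}=\prod_S\frac{|x_S^S\cap P|}{|x_S^S|},$$
where $S$ runs over the simple factors of the $N_i$ and $x_S$ is the component of $x$ in $S$.

The $G$-class of the component of $x$ in $N_i$ is determined, as we see by factoring out the other direct factors in \eqref{structure}. By Lemma \ref{hamming}, the multiset of $G$-classes of the $x_S$ is determined. If $S\le N_i$, then $|x_S^S|=|N_i:\C_{N_i}(x_S)|$ is prime to $p$, so it is determined by Lemma \ref{cent}. By Theorem \ref{s:abelian}, this number and the isomorphism type of $S$ specify $|x_S^S\cap P|$. Thus $|x^G\cap P|$ is determined.

We turn to the power map. Let $\Lambda$ be the $\mathbb Z$-span of the restrictions of the irreducible characters of $G$ to the $p$-elements. By Burnside's lemma, the classes of $p$-elements meet $P$ in the orbits of the $p'$-group $E=\N_G(P)/\C_G(P)$. So an $E$-invariant generalized character $\theta$ of $P$ can be viewed as a function on these classes, and $g\mapsto\theta(g_p)$ is a generalized character of $G$ by Brauer's characterization. Hence $\Lambda$ has a basis consisting of the sums $\theta_O=\sum_{\lambda\in O}\lambda$, where $O$ runs over the $E$-orbits on $\Irr(P)$.

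By the first part, the inner product $[\ ,\ ]_P$ on $\Lambda$ is determined. The basis $\{\theta_O\}$ is orthogonal for it. As in the Eichler--Kneser theorem on lattices, the elements $\pm\theta_O$ are therefore exactly the non-zero elements of $\Lambda$ that cannot be written as $\alpha+\beta$ with $\alpha,\beta\in\Lambda\smallsetminus\{0\}$ and $[\alpha,\beta]_P\ge0$. Since $\theta_O(1)>0$, the basis is determined.

Let $O'=\{\lambda^p:\lambda\in O\}$. Then
$$(\theta_O)^p\equiv\sum_{\lambda\in O}\lambda^p=\frac{|O|}{|O'|}\,\theta_{O'}\pmod{p\Lambda},$$
and the integer $|O|/|O'|$ is prime to $p$. So $\theta_{O'}$ is the only basis element whose coefficient in $(\theta_O)^p$ is prime to $p$. Therefore the values
$$\theta_O(x^p)=\theta_O(1)\theta_{O'}(x)/\theta_{O'}(1)$$
are determined. They specify the class of $x^p$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $K=\OO_{p'}(G)$ and $\bar G=G/K$. Then $|\N_G(P)|=|\N_{\bar G}(\bar P)|\cdot|\C_K(P)|$. By \eqref{structure}, $|\bar G:\N_{\bar G}(\bar P)|$ is the product of the numbers $|\Syl_p(S)|$ over the composition factors $S$ of $\OO^{p'}(\bar G)$, so it is determined. Navarro and Rizo \cite{NR} proved that
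\begin{equation}\label{NR}
|\C_K(P)|=\prod_{x\in P}\left(\frac{|\C_K(x)|^p}{|\C_K(x^p)|}\right)^{1/((p-1)|P|)}
\end{equation}
whenever a $p$-group $P$ acts on a $p'$-group $K$. Since $|\C_K(x)|=|\C_G(x)|/|\C_{\bar G}(\bar x)|$, Theorem C shows that the right-hand side is determined.
\end{proof}

\section{Proofs of Theorems \ref{s:order} and \ref{s:index}}

Fix $R\in\Syl_p(S)$ and put $E=\N_S(R)/R\C_S(R)$. We may choose $\tilde D$ with $\tilde D\cap S=R$. Then $\N_S(\tilde D)/R$ is the group of fixed points of $\tilde D$ on $\N_S(R)/R$, and coprime action gives
\begin{equation}\label{split}
\nu(D)_{p'}=c(D)_{p'}\cdot|\C_E(\tilde D)|.
\end{equation}
Note that $\nu(D)$ divides $\nu(D_0)$ if $D_0\le D$. In particular, (b) holds if $r\nmid\nu(1)$.

\begin{lem}\label{easy}
Conclusion {\rm(a)} or {\rm(b)} of Theorem \ref{s:order} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $r\nmid|E|$, or every $\tilde D$ centralizes $E$. The latter is true if $R$ is cyclic or $p\nmid|\Out(S)|$.
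\item $r=2$.
\item $p$ is odd and $R$ is generated by two elements.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{split}.

(ii) Suppose that $R\ne1$ and that some $\nu(D)$ is odd. Then the almost simple group $S\tilde D$ has a Sylow $p$-normalizer of odd order. By \cite[Theorem 2.1]{GNT}, either $R$ is cyclic or $S=PSL_2(p^f)$ with $p^f\equiv3\pmod4$. In the second case $|E|$ is odd. So (i) applies.

(iii) We may assume that $r$ is odd and $R$ is not cyclic. The group $E$ embeds in $GL(R/\Phi(R))=GL_2(p)$. If $p=3$, then $E$ is a $2$-group. If $p\geq5$, then a $p$-solvable subgroup of $GL_2(p)$ has a normal Sylow $p$-subgroup, so $\tilde D$ centralizes $E$.
\end{proof}

By a group of Lie type we mean a simple group $S=L/Z$, where $L=\cG^F$ and $Z=\Z(L)$, the group $\cG$ is a simple, simply connected algebraic group of rank $n$, and $F$ is a Steinberg endomorphism. The Tits group is counted as sporadic. We use the description of $\Out(S)$ in \cite[\S2.5]{GLS}.

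Suppose that $F$ is a Frobenius map for an $\FF_q$-structure, and that $p$ is an odd prime divisor of $|L|$ with $p\nmid q$. Let $d$ be the order of $q$ modulo $p$, let $\cS$ be a Sylow $d$-torus of $\cG$, and put $\cM=\C_\cG(\cS)$ and $W=\N_L(\cS)/\cM^F$. The Sylow $d$-tori are conjugate under $L$ \cite{BM}. We use the following facts.
\begin{enumerate}[(L1)]
\item $\N_L(\cS)$ contains a Sylow $p$-subgroup $\hat R$ of $L$, and $\hat R\cap\cM\le\Z(\cM)$. If $\hat R$ is abelian, then $\hat R\le\cS$. See \cite[Theorem 3.2]{EM}.
\item $\N_L(\hat R)\le\N_L(\cS)$, unless $p=3$ and either $L=G_2(q)$, or $L=SL_3^\eps(q)$ with $(q-\eps)_3=3$. See \cite[Theorem 5.14]{M}.
\end{enumerate}

\begin{pro}\label{cross}
Theorem \ref{s:order} holds if $p$ is odd and $S$ is not of Lie type in characteristic $p$.
\end{pro}

\begin{proof}
By Lemma \ref{easy} we may assume that $r$ is odd, that $S$ is of Lie type, and that $R$ needs at least three generators. This excludes the Suzuki and Ree groups, and for $p=3$ it excludes $PSL_3^\eps(q)$ and $G_2(q)$. So (L1) and (L2) apply, and we take $R$ to be the image of $\hat R$.

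If $y\in\cM^F$ is a $p'$-element normalizing $\hat R$, then $[\hat R,y,y]\le[\hat R\cap\cM,y]=1$, so $y$ centralizes $\hat R$. Hence $E$ is a quotient of the image of $\N_L(\hat R)$ in $W$. If $p=3$ and $\cG$ has type $D_4$, it follows that $E$ is a $2$-group, and we are done.

In all other cases, write $q=q_0^{p^a}$ with $a$ maximal. Then $F=F_0^{p^a}$ for a Frobenius map $F_0$ of the same twisted type as $F$. The group $\Gamma$ generated by $F_0$ and the inner-diagonal automorphisms has $p'$-index in $\Aut(S)$. Choose $\cS$ to be a Sylow $d$-torus for $F_0$. Then $F_0$ acts on its cocharacter group as $q_0\tau$, with $\tau$ of order $d$. As $d$ divides $p-1$, the map $F$ acts as $q\tau$. So $\cS$ is also a Sylow $d$-torus for $F$. Moreover $W$ acts faithfully on the cocharacter group and commutes with $\tau$, so $F_0$ centralizes $W$.

The inner-diagonal automorphisms that stabilize $\cS$ induce inner automorphisms of $W=(\N_\cG(\cS)/\cM)^F$. Hence so does the whole stabilizer $\Gamma_\cS$. We have $\Gamma=S\Gamma_\cS$, so a Sylow $p$-subgroup $\tilde P\geq R$ of $\Gamma_\cS$ is a Sylow $p$-subgroup of $\Aut(S)$. Since $\hat R$ maps onto a Sylow $p$-subgroup of $W$, we get $\tilde P=R\,\C_{\tilde P}(W)$. Thus $\tilde P$ centralizes $E$, and Lemma \ref{easy}(i) applies.
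\end{proof}

If $p=2$ and $S$ is not of Lie type in characteristic $2$, then by \cite{Ko} (and \cite{Atlas} for the Tits group) we have $\N_S(R)=R$ except possibly in the following cases.
\begin{enumerate}[(K1)]
\item $S$ is $J_1$ or ${}^2G_2(q)$. Here $|\Out(S)|$ is odd.
\item $S$ is $J_2$, $J_3$, $Suz$, $HN$, or $PSp_{2n}(q)$ with $n\geq1$ and $q\equiv\pm3\pmod8$. Here $\N_S(R)/R$ is a $3$-group and $|\Out(S)|_2=2$.
\item $S$ has type $A_n^\eps(q)$ with $n\ge2$, or $E_6^\eps(q)$. Here $\N_S(R)=R\times C$, where $|C|$ divides $(q-\eps)^{n-1}/|Z|$.
\end{enumerate}

\begin{pro}\label{two}
Theorem \ref{s:order} holds if $p=2$ and $S$ is not of Lie type in characteristic $2$.
\end{pro}

\begin{proof}
Suppose that (a) and (b) fail. By Lemma \ref{easy} we are in case (K2), with $r=3$, and $3$ divides $\nu(D)$ exactly when $D=1$. Let $\ell$ be $5$, $19$, $13$, $19$ or the prime dividing $q$, respectively. Put $\pi=\{\ell\}$, and let $k$ be a quadratic non-residue modulo $\ell$ that has $2$-power order modulo $|S|_\ell$.

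In the sporadic cases, every non-trivial class of $\ell$-elements is moved both by $\kappa$ and by the outer automorphism \cite{Atlas}. So (c) holds.

In the symplectic case, $q$ is an odd power of $\ell$. Thus $k$ is a non-square in $\FF_q$, and $\kappa$ interchanges the two classes of transvections. A unipotent class of $Sp_{2n}(q)$ is given by its Jordan type and a quadratic form for each even block size. Taking $k$th powers multiplies each of these forms by $k$, up to a square, and so does a similitude with multiplier $k$. Hence $\kappa$ acts on the unipotent classes as the diagonal automorphism does, and (c) holds.
\end{proof}

\begin{pro}\label{defining}
Theorem \ref{s:order} holds if $S$ is of Lie type in characteristic $p$.
\end{pro}

\begin{proof}
Suppose that (a) and (b) fail. In particular, $r$ is odd. For a power $z$ of $p$, let $\phi_z$ be the standard Frobenius map of $\cG$, which acts as $t\mapsto t^z$ on the standard maximal torus $\cT$. A Sylow $p$-subgroup $\Pi$ of $\Out(S)$ is represented by an abelian group of standard graph and field automorphisms, and it is enough to consider $D\le\Pi$. Since $\N_S(R)$ is a Borel subgroup,
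$$\nu(D)_{p'}=|\C_{\cT^F}(D)|/|\C_Z(D)|.$$
The semisimple classes of $L$ correspond bijectively to the $F$-stable semisimple classes of $\cG$. Let $s(D)$ be the number of those that are $D$-invariant.

\smallskip
\emph{Step 1.} It suffices to find $\phi_z\in\Pi$ such that $r\mid\nu(D)$ if and only if $\phi_z\notin D$, and such that
\begin{equation}\label{count}
s(D)>|\C_Z(D)|\cdot s(\la D,\phi_z\ra)\quad\text{whenever }\phi_z\notin D.
\end{equation}

Indeed, take $\pi=p'$ and $k=z$. Then $\kappa$ is the permutation induced by $\phi_z$, so it fixes all $D$-invariant $p$-regular classes if $\phi_z\in D$. Conversely, suppose that $\kappa$ fixes all of them. The classes of $L$ above one of them form a $Z$-orbit on which the $p$-group $\la D,\phi_z\ra$ acts. By Glauberman's lemma \cite[13.8, 13.9]{Is}, this orbit contains at least one $\la D,\phi_z\ra$-invariant class and at most $|\C_Z(D)|$ classes that are $D$-invariant. So \eqref{count} gives $\phi_z\in D$, and (c) holds.

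\smallskip
\emph{Step 2.} Suppose that $\cG$ has no graph automorphism of order $p$ commuting with $F$.

Then $\Pi$ is cyclic. Each of its subgroups is generated by a Steinberg endomorphism $F_1$ with $F=F_1^{p^i}$ for some $i$. We have $s(\la F_1\ra)=q_1^n$, where $q_1>1$ is the absolute value of the eigenvalues of $F_1$ on the character group of $\cT$ \cite[Theorem 3.7.6]{C}.

Let $D_1=\la F_1\ra$ be the smallest subgroup with $r\nmid\nu(D_1)$. It exists and is non-trivial, as (a) and (b) fail. If $p=2$ and $F_1$ is an odd power of the exceptional isogeny of $B_2$ or $F_4$, then $Z=1$ and $|\cT^{F_1^2}|=|\cT^{F_1}|^2$, against the minimality of $D_1$. Otherwise $F_1^j=\phi_z$ for some $z$ and some $j\le3$ prime to $p$, so that $D_1=\la\phi_z\ra$. For $D<D_1$ we have $s(D)/s(D_1)\ge q_1^{(p-1)n}$. This proves \eqref{count} if $Z=1$. If $Z\neq1$, then $q_1\ge p$ and $(p,n)\ne(2,1)$, so $q_1^{(p-1)n}>n+1\ge|Z|$.

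\smallskip
\emph{Step 3.} In the remaining cases, either $p=2$ and $\cG$ has type $A_n$ ($n\ge2$), $D_n$ or $E_6$, or $p=3$ and $\cG$ has type $D_4$. There is a graph automorphism $\gamma$ of order $p$, and $F$ is $\phi_q$ or $\gamma\phi_q$. Write $q=q_0^{p^a}$ with $a$ maximal. Then $\Pi=\la\gamma,\phi_{q_0}\ra/\la F\ra$.

The simple coroots identify $\cT$ with $(\bar\FF_p^\times)^n$, and the fundamental characters identify the set of semisimple classes of $\cG$ with $\bar\FF_p^{\,n}$ \cite[\S6]{St}. In both cases $\gamma$ permutes the coordinates and $\phi_u$ raises them to the $u$th power. Let $m$ be the number of $\gamma$-orbits on the simple roots. Write $D=\Delta/\la F\ra$, and define $v$ by $\Delta\cap\la\phi_{q_0}\ra=\la\phi_v\ra$. For some $u=q_0^{p^j}$ we are in one of the following cases, where $p\nmid i$.
$$\begin{array}{c|ccc}
\Delta&\la\phi_u\ra&\la\gamma,\phi_u\ra&\la\gamma^i\phi_u\ra\\ \hline
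v&u&u&u^p\\
s(D)&u^n&u^m&u^n
\end{array}$$

The exponent of $\C_\cT(\Delta)$ divides $v-1$. Conversely, let $t\in\FF_v^\times$ have order $r$, and let $\alpha$ be an end node of the Dynkin diagram that is moved by $\gamma$. There is an $r$-element $h\in\C_\cT(\Delta)$ with $\alpha$-coordinate $t$ and with all coordinates outside the $\gamma$-orbit of $\alpha$ equal to $1$. Unless $\cG$ has type $A_2$, the roots in this orbit are orthogonal, so $\alpha(h)=t^2\neq1$ and $h\notin Z$. In type $A_2$ we can use $h=\operatorname{diag}(t,1,t^{-1})$ in the first two cases, while in the third $\nu(D)_{2'}=(u^2-1)/\gcd(3,u+1)$. Hence
\begin{equation}\label{v}
r\mid\nu(D)\iff r\mid v-1,
\end{equation}
unless $\cG$ has type $A_2$, $r=3$, $q_0\equiv2$ or $5\pmod9$, and $\Delta=\la\gamma\phi_{q_0}\ra$.

\smallskip
\emph{Step 4.} Suppose that this exception occurs for some $D$.

Then $3\mid\nu(D)$ exactly when $\Delta\le\la\gamma,\phi_{q_0}^2\ra$. Take $\pi=\{5\}$ and $k$ of order $4$ modulo $5|S|_5$. As $q_0$ is an odd power of $2$, it has order $4$ modulo $5$. If $\Delta\le\la\gamma,\phi_{q_0}^2\ra$, then the class with eigenvalues $\xi,1,\xi^{-1}$, where $\xi$ has order $5$, is $D$-invariant and is moved by $\kappa$. Otherwise $\Delta$ contains $\phi_{q_0}$ or $\gamma\phi_{q_0}$. Then every $D$-invariant semisimple class meets $SL_3(q_0)$ or $SU_3(q_0)$, and these groups have order prime to $5$. So (c) holds.

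\smallskip
\emph{Step 5.} Suppose that \eqref{v} holds for all $D$.

As (a) and (b) fail, there is $z=q_0^{p^b}$ such that $r$ divides $z^p-1$ but not $z-1$. Then $r\mid\nu(D)$ if and only if $v>z$, that is, $\phi_z\notin D$. Assume $v>z$, and put $\rho=s(D)/s(\la D,\phi_z\ra)$. We check \eqref{count} in the three cases of the table.

In the first case, $\rho=(u/z)^n\ge2^n>|Z|$. In the second, $\rho=(u/z)^m>1=|\C_Z(\gamma)|$. In the third, $u\geq z$ and $\la\Delta,\phi_z\ra=\la\gamma,\phi_z\ra$, so $\rho=u^n/z^m\ge u^{n-m}$, while $|\C_Z(D)|$ divides $u+1$. This suffices if $n-m\geq2$. If $n-m=1$, then either $Z=1$, or $\cG$ has type $A_2$ and $|Z|\le3$. So \eqref{count} can fail only in type $A_2$ with $u=z=2$. But then $r=3$, and this is the exception of Step 4.
\end{proof}

Propositions \ref{cross}, \ref{two} and \ref{defining} prove Theorem \ref{s:order}.

\begin{proof}[Proof of Theorem \ref{s:index}]
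By hypothesis, $\N_S(R)$ contains a non-trivial Sylow $r$-subgroup of $S$. We may assume that $\Out(S)$ has non-cyclic Sylow $p$-subgroups.

Let $S$ be of Lie type in characteristic $p$. Then we are in the situation of Step 3 above, with $F=\phi_q$, and every non-cyclic subgroup of $\Pi$ contains $\gamma$. Let $W$ be the Weyl group. We have $r\mid q-1$, so $|\Syl_p(S)|\equiv|W|\pmod r$. Hence $r\nmid|W|$, so $r$ is odd and prime to $|Z|$. We may take $Y$ to be the Sylow $r$-subgroup of $\cT^F$. If $\gamma\in\Out_r(S)$, then $\gamma$ acts on $Y$ as an element of $\N_L(Y)$ does, and hence as an element of $W$. But $W\rtimes\la\gamma\ra$ acts faithfully on the coroot lattice modulo $r$, which is $\Omega_1(Y)$. So $\gamma\notin\Out_r(S)$, and the theorem holds in this case.

We show that no other case arises. If $p=2$, then we are in case (K3), and $r\mid q-\eps$. But $S$ has a subgroup of order $(q-\eps)^n/|Z|$, so $C$ does not contain a Sylow $r$-subgroup of $S$.

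Let $p$ be odd, with $p\nmid q$. Then either $S$ has type $A_n^\eps$ or $E_6^\eps$, $p$ divides $|Z|$ and $q$ is a $p$th power, or $p=3$ and $S=P\Omega_8^+(q)$. In the first case $p^2\mid q-\eps$, so the exceptions in (L2) do not occur. In both cases $\cS$ is a maximal torus, $W$ is the full Weyl group, $p$ divides $|W|$, and $T=\cS^F$ is the coroot lattice modulo $q\pm1$.

By (L2), $\N_L(\hat R)$ contains a Sylow $r$-subgroup of $\N_L(\cS)$, and so it contains $\OO_r(T)$. Thus $\hat R$ centralizes $\OO_r(T)$. An element of order $p$ in $W$ acts non-trivially on the coroot lattice modulo $r$, so $r\nmid|T|$. Hence $|L|_r=|W|_r$, and a Sylow $r$-subgroup of $W$ normalizes a Sylow $p$-subgroup of $W$. If $r=2$, then $q$ is even and $|L|_2>|W|_2$, a contradiction. So $W$ has a Hall subgroup for two distinct odd primes dividing its order. This is false for symmetric groups \cite[Theorem A4]{H}, for the $\{2,3\}$-group $W(D_4)$, and for $W(E_6)$, which has no subgroup of order $3^4\cdot5$ \cite{Atlas}.
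\end{proof}

\section{Proof of Theorem \ref{s:abelian}}

We may assume that $x$ and $y$ are non-trivial. By Burnside's lemma, $x^S\cap R$ is an orbit of $E=\N_S(R)/\C_S(R)$. So the theorem holds if $E$ is semiregular on $R\smallsetminus\{1\}$. It also holds if $\C_S(x)\cong\C_S(y)$, because the stabilizer of $x$ in $E$ is the Sylow $p$-automizer of $\C_S(x)$. We use the list of simple groups with abelian Sylow subgroups (see \cite{SZ}).

\begin{lem}\label{small}
It is enough to prove Theorem \ref{s:abelian} when $S=L/Z$ is of Lie type, $F$ is a Frobenius map for an $\FF_q$-structure, and $p\nmid2q|Z|$.
\end{lem}

\begin{proof}
If $R$ is cyclic, then $E$ is semiregular, so assume that $R$ is not cyclic. If $p=2$, then all non-trivial elements of $R$ are conjugate. Let $p$ be odd.

If $S$ is sporadic, then $R$ is elementary abelian and its subgroups of order $p$ are all conjugate, except in $J_2$ and $Suz$ for $p=5$ and in $Co_1$ for $p=7$. In these three cases there are two classes of such subgroups, with different centralizer orders \cite{Atlas}.

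If $S$ is alternating of degree $n$, then $2p\le n<p^2$. A product of $j$ disjoint $p$-cycles has a centralizer of order $c_j=p^jj!(n-jp)!/2$. Now $c_j/c_{j+1}\ge(p-2)!$, and $c_j>c_{j+1}$ unless $(n,p)=(6,3)$. In that case an automorphism interchanges the two classes.

Let $S$ be of Lie type. If $p$ is the defining characteristic, then $S=PSL_2(p^f)$. If $p$ divides $|Z|$, then $p=3$, $S=PSL_3^\eps(q)$, $|R|=9$ and $E\cong Q_8$. In both cases $E$ is semiregular. Among the Suzuki and Ree groups, only ${}^2F_4(q)$ with $p\ge5$ remains. By \cite{Sh}, $\C_S(x)$ is then either the torus $\C_S(R)$, or the direct product of a cyclic group with $SL_2(q)$ or ${}^2B_2(q)$. So its order specifies its isomorphism type.
\end{proof}

\begin{pro}
Theorem \ref{s:abelian} holds for the groups left in Lemma \ref{small}.
\end{pro}

\begin{proof}
(a) Identify $R$ with a Sylow $p$-subgroup of $L$. By (L1), $R\le\cS$. The group $\C_\cG(x)$ is connected reductive, contains $\cM$, and has $\cS$ as a Sylow $d$-torus. By the conjugacy of Sylow $d$-tori in $\C_\cG(x)$, the set $x^L\cap R$ is a $W$-orbit. We must show that the stabilizers $W_x$ and $W_y$ have the same order.

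Let $f_x(X)$ and $f_\cM(X)$ be the order polynomials of $\C_\cG(x)$ and $\cM$. The generic Sylow congruence \cite[Th\'eor\`eme 3.4]{BM}, applied to $\C_\cG(x)$, says that $f_x/f_\cM\equiv|W_x|\pmod{\Phi_d}$. Put $h=f_x/f_y$. Then
\begin{equation}\label{h}
h(q)=1\quad\text{and}\quad h(\zeta)=|W_x|/|W_y|
\end{equation}
for every primitive $d$th root of unity $\zeta$. We shall prove that $h=1$.

Write $a_j(f)$ for the multiplicity of the cyclotomic polynomial $\Phi_j$ in a rational function $f$. If $\C_\cG(x)$ has $b$ positive roots, then $f_x$ is $X^b$ times a product of cyclotomic polynomials of total degree $b+n$. As $h(q)=1$, the number $b$ is the same for $x$ and $y$. So $h=\prod_j\Phi_j^{a_j(h)}$, and $h$ has degree $0$.

Suppose that $h\neq1$, and let $j$ be maximal with $a_j(h)\ne0$. Then $q^j-1$ has no primitive prime divisor. By Zsigmondy's theorem, $j\le2$ or $(q,j)=(2,6)$. If $j\le2$, then $h$ is a power of $\Phi_2/\Phi_1$, contradicting $h(q)=1$. So $q=2$ and $j=6$. Considering the primes $31$, $5$, $7$ and $3$, and then the degree, we get
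$$h=\left(\frac{\Phi_6}{\Phi_1\Phi_2}\right)^c\quad\text{with }c\neq0.$$

\smallskip
(b) Since $a_d(h)=0$, we have $d\notin\{1,2,6\}$. Put $\eta=\zeta+\zeta^{-1}$. Then $h(\zeta)$ is the $c$th power of the purely imaginary number $(\eta-1)/(\zeta-\zeta^{-1})$. By \eqref{h}, $4$ divides $c$, and $(\eta-1)^2/(4-\eta^2)$ does not depend on $\zeta$. So $\eta$ has at most two Galois conjugates. For $d=5,8,10,12$ the two conjugates give different values. Hence $(d,p)$ is $(4,5)$ or $(3,7)$.

If $\cG$ is exceptional, then $2a_6(f_x)\le n\le8$, and likewise for $y$. As $|c|\geq4$, we may assume that $a_6(f_x)=4$ and $n=8$. Then $x$ lies in a maximal torus of $L$ of order $\Phi_6(2)^4=81$, which is absurd. The group ${}^3D_4(2)$ is excluded by $2a_6\le4$.

\smallskip
(c) So $L$ is $SL^\eps_{n+1}(2)$, $Sp_{2n}(2)$ or $\Omega_{2n}^\pm(2)$. Put $e=2$ if $d=4$, and $e=3$ if $d=3$. The centralizer of $x$ in the full classical group is the product of the classical group on the fixed space of $x$ and of general linear or unitary groups whose order polynomials are polynomials in $X^e$. The same holds for $y$. After interchanging $x$ and $y$ if necessary, $h$ is therefore the product of a power of $X$, a rational function of $X^e$, and one of
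$$\prod_{i\in I}(X^i-\eps^i),\qquad \frac AB\prod_{i\in I}(X^{2i}-1).$$
Here $I$ is an interval of positive integers, and each of $A$ and $B$ is $1$ or of the form $X^j\pm1$. The first expression occurs for $SL^\eps$, and the second for $Sp$ and $\Omega^\pm$.

Let $d=4$. The functions $\alpha=a_3-a_6$ and $\beta=a_5-a_{10}$ vanish on rational functions of $X^2$. We have $|\alpha(h)|\ge4$ and $\beta(h)=0$. The second expression has $|\alpha|\le2$. For the first, $I$ would contain four odd multiples of $3$ and no odd multiple of $5$, which is impossible.

Let $d=3$. The functions $\alpha=a_2-a_6$ and $\beta=a_4-a_{12}$ vanish on rational functions of $X^3$, and take the value $0$ or $1$ on each $X^j\pm1$. We have $|\alpha(h)|\geq8$ and $\beta(h)=0$. So $I$ contains at least seven integers prime to $3$. Among these there are at least two even numbers and at least one multiple of $4$. For either expression this gives $\beta(h)\ge1$, a final contradiction.
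\end{proof}

\section{Non-abelian Sylow Subgroups and Power Maps}

When the power map is given, Theorems B and C extend to a class of groups that also contains the $p$-solvable groups of \cite{N1} and \cite{NR}. The inductive step is taken from those papers.

\begin{thm}\label{extension}
Suppose that $G$ has a $p$-solvable normal subgroup $M$ such that $G/M$ has abelian Sylow $p$-subgroups, and let $P\in\Syl_p(G)$. Then the character table of $G$ determines $(1_P)^G$. The table together with the $p$-power map on the $p$-elements determines $|\N_G(P)|$.
\end{thm}

\begin{proof}
If $M=1$, apply Theorems B and C. Otherwise let $K\le M$ be a minimal normal subgroup of $G$, and apply induction to $G/K$. If $K$ is a $p$-group, then $K\le P$ and both assertions follow. If $K$ is a $p'$-group, then $(1_P)^G(x)=|\C_K(x)|\,(1_{PK})^G(x)$ for every $p$-element $x$, so $(1_P)^G$ is determined. The second assertion then follows from \eqref{factor} and \eqref{NR}.
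\end{proof}

Finite groups with isomorphic integral group rings have the same character table, including power maps (see \cite{P}). So the conclusions of Theorem A hold with $\mathbb ZG$ in place of the table, and $\mathbb ZG$ determines the number of Sylow $p$-subgroups of every group $G$ as in Theorem \ref{extension}.

The groups $D_8$ and $Q_8$ show that the statement on power maps in Theorem C fails for non-abelian $P$. An answer to Navarro's question in general will therefore need a different way to evaluate \eqref{NR}.

\end{document}
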